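\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\cl}{cl}

\title{Short proofs for globally sparse Ramsey graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ramsey density of a graph $F$ measures how sparse a graph can be if all $r$-colorings of its edges contain a monochromatic $F$. M\"utze and Peter determined it up to an additive error below $3/2$ for unbalanced complete bipartite graphs and for even cycles, and they bounded it for odd cycles and for paths. We give short, self-contained proofs of these results. The main step is a recoloring argument which shows that every minimal Ramsey graph splits into $r$ weakly saturated subgraphs. It replaces both the contraction procedure and the use of Nash-Williams' arboricity theorem in the original proof.
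\end{abstract}

\maketitle

\section{Introduction}

A graph is called \emph{$(F,r)$-Ramsey} if its edges cannot be colored with $r$ colors without creating a monochromatic copy of $F$. By Ramsey's theorem all large complete graphs have this property, and the order of the smallest one is the Ramsey number $R(F,r)$. Much sparser graphs may have it too. To quantify this, R\"odl and Ruci\'nski~\cite{RR} considered the \emph{Ramsey density}
\[
  m^*(F,r):=\inf\{m(G)\mid G \text{ is finite and $(F,r)$-Ramsey}\},
  \qquad\text{where}\quad
  m(G):=\max_{H\subseteq G}\frac{e(H)}{v(H)} .
\]
For cliques, Kurek and Ruci\'nski~\cite{KR} showed that $m^*(K_\ell,r)=(R(K_\ell,r)-1)/2$. M\"utze and Peter~\cite{MP} then treated complete bipartite graphs, cycles and paths. Their lower bounds are obtained by contracting small dense subgraphs in several rounds, splitting the resulting multigraph into forests with Nash-Williams' theorem~\cite{NW}, and lifting the forests back. For complete bipartite graphs, a further argument with an auxiliary colored multigraph shows that the lifted coloring is valid. We are not aware of a later simplification.

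\subsection{Our results}

We give new proofs of the three theorems of~\cite{MP}, for the full range of parameters and with the same error terms.

\subsubsection*{Complete bipartite graphs}

Our main subject is the following theorem. Its upper bound goes back to Kurek~\cite{Ku}, and the substance lies in the lower bound.

\begin{theorem}[Complete bipartite graphs~\cite{MP}]\label{thm:bicliques}
Let $a,r\geq 2$ and $b>(a-1)^2$ be integers, and put $k:=r(a-1)$. Then
\[
  k-\eps\leq m^*(K_{a,b},r)<k+1,
  \qquad\text{where}\quad
  \eps:=\frac{k-1}{\max\{R(K_{a,b},r),2k+1\}}<\frac12 .
\]
\end{theorem}

Instead of coloring a sparse graph, we count the edges of a minimal Ramsey graph on $n$ vertices. We color it so that from any single color class the whole graph can be recovered by repeatedly adding the last missing edge of a copy of $K_{a,b}$. Each such class has at least $(a-1)(n-1)$ edges, and summing over the colors gives the bound. The proof needs no decomposition theorem and no contraction.

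The process of adding last missing edges is Bollob\'as' weak saturation~\cite{Bo}. Two devices in the proof have precedents. Choosing a coloring closest to one supplied by minimality is modeled on the proof of Nash-Williams' theorem by Chen, Matsumoto, Wang, Zhang and Zhang~\cite{CMWZZ}. Counting edges by merging parts resembles the clique process of Balogh, Bollob\'as and Morris~\cite{BBM}. We have not found the resulting link between minimal Ramsey graphs and weak saturation (Lemma~\ref{lem:split}) in the literature.

\subsubsection*{Cycles}

The same argument gives the lower bound for even cycles.

\begin{theorem}[Cycles~\cite{MP}]\label{thm:cycles}
Let $r\geq 2$. If $\ell\geq 4$ is even, then
\[
  r-\frac{r-1}{\max\{R(C_\ell,r),2r+1\}}\leq m^*(C_\ell,r)<r+1 .
\]
If $\ell\geq 3$ is odd, then $2^{r-1}\leq m^*(C_\ell,r)\leq f(r)$, where $f(r)$ does not depend on $\ell$.
\end{theorem}

The bounds $r+1$ and $2^{r-1}$ stem from~\cite{RR}. In~\cite{MP} the function $f$ is taken from a theorem of Haxell, Kohayakawa and {\L}uczak~\cite{HKL} that rests on the regularity lemma; see also~\cite{JMW} for Ramsey graphs of bounded degree for cycles. We show directly that $f(r)=R(K_3,r)^3$ works.

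\subsubsection*{Paths}

Let $P_\ell$ be the path with $\ell$ edges.

\begin{theorem}[Paths~\cite{MP}]\label{thm:paths}
Let $\ell\geq 3$ and $r\geq 2$, and put $k:=\lfloor r/2\rfloor$ and $h:=\lceil \ell/2\rceil$. Then
\[
  k-\frac{k-1}{\max\{R(P_{\lfloor \ell/3\rfloor},r),2k+1\}}
  \leq m^*(P_\ell,r)<\Big\lceil r-\frac{r-1}{h}\Big\rceil .
\]
\end{theorem}

For $\ell\geq 4$ our proof gives the lower bound $k$, with no error term.

\subsection{Organization of this paper}

Section~\ref{sec:general} establishes a general lower bound, from which we deduce Theorem~\ref{thm:bicliques} in Section~\ref{sec:bicliques}. These two sections quote no outside result. Theorems~\ref{thm:cycles} and~\ref{thm:paths} are proved in Sections~\ref{sec:cycles} and~\ref{sec:paths}, where we also use the infinite Ramsey theorem, compactness and Hall's theorem. Section~\ref{sec:remarks} contains some remarks.

\section{A general lower bound}\label{sec:general}

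Let $\cF$ be a nonempty family of finite graphs, each with at least one edge. A \emph{copy} is a subgraph isomorphic to a member of $\cF$, and the notions from the introduction extend to $\cF$ in the obvious way. (Except in Section~\ref{sec:paths}, the family consists of a single graph.) A Ramsey graph is \emph{minimal} if none of its proper subgraphs is Ramsey.

Given a partition of the vertices of a graph, we call an edge \emph{crossing} if its ends lie in different parts, and \emph{inner} otherwise. A graph is \emph{$s$-robust} if every partition of its vertices into $t\geq 2$ nonempty parts has more than $s(t-1)$ crossing edges.

\begin{proposition}[General lower bound]\label{prop:lb}
Let $r,s\geq 1$ be integers, put $k:=rs$, and suppose that all members of $\cF$ are $s$-robust. Then every minimal $(\cF,r)$-Ramsey graph on $n$ vertices has more than $k(n-1)$ edges, and
\[
  m^*(\cF,r)\geq k-\frac{k-1}{\max\{R(\cF,r),2k+1\}} .
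\]
\end{proposition}

For the rest of this section, fix a minimal $(\cF,r)$-Ramsey graph $G=(V,E)$ on $n$ vertices. Call a set $Y\subseteq E$ \emph{closed} if no copy in $G$ has exactly one edge outside $Y$. The set $E$ is closed, and so is any intersection of closed sets. Hence every $X\subseteq E$ has a smallest closed superset $\cl(X)$. Clearly $\cl$ is monotone, and
\begin{equation}\label{eq:spare}
  \cl(X-e)=\cl(X)\quad\text{if $e$ belongs to a copy all of whose edges lie in $X$.}
\end{equation}

\begin{lemma}[Every color generates $G$]\label{lem:split}
There is an $r$-coloring of $E$ whose classes $E_1,\dots,E_r$ satisfy $\cl(E_i)=E$ for all $i$.
\end{lemma}

\begin{proof}
Call a coloring \emph{optimal} if it maximizes $\sum_i|\cl(E_i)|$. Suppose that $f\notin\cl(E_j)$ for some optimal coloring, some edge $f$ and some color $j$. By minimality, $G-f$ has a coloring $\psi$ without monochromatic copies. Extend it by $\psi(f):=j$. Among the optimal colorings with $f\notin\cl(E_j)$, let $\chi$ be one that agrees with $\psi$ on the most edges.

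As $G$ is Ramsey, some copy $K$ is monochromatic under $\chi$. If $\chi$ and $\psi$ agreed on $K$, then $K$ would be monochromatic under $\psi$ and so contain $f$, although $\chi(f)\neq j=\psi(f)$. Hence $\chi(e)\neq\psi(e)$ for some edge $e$ of $K$. Recolor $e$ with $\psi(e)$. By~\eqref{eq:spare} no closure shrinks, so by optimality no closure changes. The new coloring is closer to $\psi$, which contradicts the choice of $\chi$.
\end{proof}

\begin{lemma}[Generating sets are large]\label{lem:count}
If all members of $\cF$ are $s$-robust and $\cl(X)=E$, then $|X|\geq s(n-1)$.
\end{lemma}

\begin{proof}
Choose a partition $\cP$ of $V$ with as few parts as possible such that $X$ contains at least $s(n-|\cP|)$ inner edges; the partition into singletons is a candidate. We must show that $|\cP|=1$.

Let $Y$ consist of $X$ and all inner edges. A copy that meets $t\geq 2$ parts has more than $s(t-1)$ crossing edges. Fewer than $s(t-1)$ of them lie in $X$, since otherwise we could merge these $t$ parts. So such a copy has at least two edges outside $Y$, while a copy within one part has none. Thus $Y$ is closed, which forces $Y=E$. It follows that every copy lies within one part. If $|\cP|\geq 2$, then by minimality we could color each part separately and avoid all monochromatic copies, which is impossible.
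\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lb}]
Take the coloring from Lemma~\ref{lem:split}. By Lemma~\ref{lem:count} each class has at least $s(n-1)$ edges. Some class contains a copy, so by~\eqref{eq:spare} it has an edge to spare. Therefore
\[
  |E|\geq k(n-1)+1, \qquad\text{that is,}\qquad \frac{|E|}{n}\geq k-\frac{k-1}{n} .
\]
Here $n\geq R(\cF,r)$ because $G\subseteq K_n$, and $n\geq 2k+1$ because $\binom n2\geq|E|>k(n-1)$. The bound on $m^*(\cF,r)$ follows, as every finite Ramsey graph contains a minimal one.
\end{proof}

Robustness is easy to check for the graphs we need.

\begin{lemma}[Edge-transitive graphs]\label{lem:robust}
A connected edge-transitive graph $F$ with $e(F)>s(v(F)-1)$ is $s$-robust.
\end{lemma}

\begin{proof}
Consider a partition into $t\geq 2$ parts with $c$ crossing edges. Every spanning tree of $F$ uses at least $t-1$ of them. By symmetry, a uniformly random spanning tree uses any given edge with probability $(v(F)-1)/e(F)<1/s$. Taking expectations gives $t-1<c/s$.
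\end{proof}

\section{Proof of Theorem~\ref{thm:bicliques}}\label{sec:bicliques}

\begin{proof}[Proof of Theorem~\ref{thm:bicliques}: lower bound]
We have $ab-(a-1)(a+b-1)=b-(a-1)^2>0$, so $K_{a,b}$ is $(a-1)$-robust by Lemma~\ref{lem:robust}. Apply Proposition~\ref{prop:lb} with $s=a-1$, and note that $\eps\leq(k-1)/(2k+1)<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicliques}: upper bound]
This is the usual pigeonhole argument (cf.~\cite{Ku,FL}). Put $p:=r(a-1)+1$ and $q:=br^p$, and color $K_{p,q}$ with $r$ colors. Each of the $q$ vertices sees one of $r^p$ color patterns on the other side, so $b$ of them see the same pattern. Some color occurs at least $a$ times in this pattern, which yields a monochromatic $K_{a,b}$. Finally $m(K_{p,q})<p$, since $xy/(x+y)<x\leq p$ for $1\leq x\leq p$ and $y\geq 1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cycles}}\label{sec:cycles}

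\subsection{Lower bounds}

Cycles are $1$-robust by Lemma~\ref{lem:robust}, so the bound for even $\ell$ is Proposition~\ref{prop:lb} with $s=1$.

For odd $\ell$ we recall the argument of~\cite{RR}. If $m(G)<2^{r-1}$, then every subgraph of $G$ has a vertex of degree less than $2^r$. So the vertices of $G$ can be properly colored with the vectors in $\{0,1\}^r$. Color each edge with a coordinate in which its ends differ. All $r$ color classes are bipartite, and hence contain no $C_\ell$.

\subsection{Upper bounds}\label{sec:host}

All remaining upper bounds come from one countable graph $U_k$, an infinite and iterated version of the constructions in~\cite{SZZ,MP}. Start with a countably infinite independent set. In each round $1,2,\dots$, add for every set $A$ of $k$ vertices already present a countably infinite set of new vertices, and join each of them to $A$.

\begin{lemma}[$U_k$ is sparse]\label{lem:host}
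If every $r$-coloring of $U_k$ contains a monochromatic $F$, then $m^*(F,r)<k$.
\end{lemma}

\begin{proof}
By compactness, some finite subgraph of $U_k$ is $(F,r)$-Ramsey. In any finite subgraph $H$, charge each edge to the end that was added later. Every vertex is charged at most $k$ times, and an earliest vertex of $H$ is not charged at all. Hence $e(H)<k\,v(H)$.
\end{proof}

Fix an $r$-coloring of $U_k$. By the pigeonhole principle, every set $A$ of at most $k$ vertices has a \emph{uniform neighborhood}: an infinite set $S$ of common neighbors such that, for each $x\in A$, all edges from $x$ to $S$ have the same color. Call two vertices \emph{$c$-linked} if they have infinitely many common neighbors in color $c$. Such vertices can be joined by a path of length two in color $c$ whose middle vertex avoids any given finite set. We use Ramsey's theorem in the following form.
\begin{itemize}
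\item[(R)] Suppose that finitely many symmetric relations are given on an infinite set, and that among any $p$ elements some two are related. Then one of the relations holds for all pairs in some infinite subset.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}: upper bound for even cycles]
Let $k:=r+1$. Among any $k$ vertices, two are joined to a uniform neighborhood in the same color, and so are linked. By~(R) there are infinitely many pairwise $c$-linked vertices for some color $c$. Joining $\ell/2$ of them cyclically by paths of length two gives a $C_\ell$ in color $c$. Now apply Lemma~\ref{lem:host}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}: upper bound for odd cycles]
Let $k:=R(K_3,r)^3$. Call a clique \emph{good} if it contains no monochromatic triangle. Let $q$ be the largest integer for which $U_k$ contains an infinite family of disjoint good $q$-cliques, and fix such a family. Note that $2\leq q<R(K_3,r)$.

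Only finitely many members can be extended to a good $(q+1)$-clique in infinitely many ways, since otherwise we could greedily choose infinitely many disjoint good $(q+1)$-cliques. Discard these members. Number the vertices of each remaining member from $1$ to $q$. Passing to an infinite subfamily, we may assume that the edge in position $\{i,j\}$ has the same color $c_{ij}$ in all members.

Take any $\binom q2+1$ members. Together they have at most $q^3<k$ vertices, so they have a uniform neighborhood $S$. For each of these members $Q$, the cliques $Q+z$ with $z\in S$ are all colored alike, so none of them is good. Hence there is a position $\{i,j\}$ such that the vertices $i$ and $j$ of $Q$ are joined to all of $S$ in color $c_{ij}$. Two of the members yield the same position, and their four vertices numbered $i$ or $j$ are pairwise $c_{ij}$-linked.

By~(R), applied to the members with one relation for each position, we obtain a color $c$ and disjoint edges $x_1y_1,x_2y_2,\dots$ of color $c$ all of whose ends are pairwise $c$-linked. Write $\ell=2g+1$. Join consecutive terms of $x_1,\dots,x_g,y_1$ by paths of length two, and add the edge $y_1x_1$. This is a $C_\ell$ in color $c$, so $m^*(C_\ell,r)<k$ by Lemma~\ref{lem:host}.
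\end{proof}

\section{Proof of Theorem~\ref{thm:paths}}\label{sec:paths}

\subsection{Lower bound}

Let $k:=\lfloor r/2\rfloor$. As in~\cite{MP}, we split trees into two star forests: choose a root, and color each edge with the parity of the depth of its end nearer to the root.

\begin{proof}[Proof of Theorem~\ref{thm:paths}: lower bound]
First let $\ell=3$. Star forests contain no $P_3$, so a $(P_3,r)$-Ramsey graph is not a union of $k$ forests. In other words, it is $(\cF,k)$-Ramsey for the family $\cF$ of all cycles. Proposition~\ref{prop:lb}, with $k$ colors and $s=1$, gives $m^*(P_3,r)\geq k-(k-1)/(2k+1)$. This is the claim, as $R(P_1,r)=2$.

Now let $\ell\geq 4$, and suppose that $m(G)\leq k$. We use the standard argument behind Hakimi's orientation theorem~\cite{Ha}. Give every vertex $k$ slots numbered $1,\dots,k$. By Hall's theorem, the edges can be placed in distinct slots, each at one of its own ends. Sorting the edges by slot number splits $G$ into $k$ graphs in which no component has more edges than vertices. So each component is a tree, possibly with one extra edge $uv$. Split the tree into two star forests, using $u$ as the root if $uv$ is present, and add $uv$ to the star forest that has no edge at $u$. A path through $uv$ in this class ends at $u$, so it has at most three edges. Thus $G$ has a coloring with $2k\leq r$ colors and no monochromatic $P_4$. Hence $m^*(P_\ell,r)\geq k$.
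\end{proof}

\subsection{Upper bound}

We keep the notation of Section~\ref{sec:host}. Stars in distinct colors and the final count of colors are taken from~\cite{MP}. A rank function replaces the branching and the color matrices used there.

\begin{proof}[Proof of Theorem~\ref{thm:paths}: upper bound]
Let $k:=\lceil r-(r-1)/h\rceil$, so that $h(r-k)<r$. By Lemma~\ref{lem:host} it suffices to rule out an $r$-coloring of $U_k$ with no monochromatic $P_\ell$. Suppose we have one.

For a color $c$, let $W_c^0$ be the set of all vertices, and let $W_c^{j+1}$ be the set of vertices with infinitely many neighbors in color $c$ inside $W_c^j$. By induction these sets are nested. From a vertex of $W_c^h$ we could greedily grow two otherwise disjoint paths of length $h$ in color $c$. As $2h\geq\ell$, the set $W_c^h$ is empty. So the rank $d_c(v):=\max\{j\mid v\in W_c^j\}$ lies in $\{0,\dots,h-1\}$. Put $d:=(d_1,\dots,d_r)$.

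We construct infinite sets $S_0,\dots,S_h$, on each of which $d$ is constant. Let $S_0$ be any such set, and suppose that $S_{i-1}$ has been found. Infinitely many pairwise $c$-linked vertices would give a monochromatic $P_\ell$. So by~(R), the set $S_{i-1}$ contains $k$ vertices no two of which are linked in any color. Let $S_i$ be a uniform neighborhood of them, thinned out to make $d$ constant. The $k$ vertices are joined to $S_i$ in $k$ different colors, and for each such color $c$ the rank $d_c$ is larger on $S_{i-1}$ than on $S_i$.

In each of the $h$ steps, at most $r-k$ ranks fail to decrease. Since $h(r-k)<r$, some rank decreases in all $h$ steps. This is impossible, as it takes at most $h$ values.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:remarks}

\begin{itemize}
\item Lemma~\ref{lem:split} makes no assumption on the forbidden graph $F$. It shows that a minimal $(F,r)$-Ramsey graph $G$ has more than $r\cdot\mathrm{wsat}(G,F)$ edges, where $\mathrm{wsat}(G,F)$ is the least size of a set with closure $E(G)$. Better estimates for this weak saturation number would therefore improve the lower bounds on $m^*(F,r)$. The case of $K_{a,b}$ with $a\leq b\leq(a-1)^2$ seems a natural place to try.

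\item For the family of all cycles, Proposition~\ref{prop:lb} says that a graph which is not a union of $r$ forests has a subgraph $H$ with $e(H)>r(v(H)-1)$. So Nash-Williams' theorem for simple graphs, which is an input in~\cite{MP}, is here a by-product.

\item By the result of~\cite{KR} for triangles, any function $f$ in Theorem~\ref{thm:cycles} satisfies $f(r)\geq(R(K_3,r)-1)/2$. Our choice $f(r)=R(K_3,r)^3$ is thus best possible apart from the exponent.

\item We do not know whether $\eps$ can be omitted from Theorem~\ref{thm:bicliques}. The first case is whether $m^*(C_4,2)\geq 2$.
\end{itemize}

\end{document}
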